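\documentclass[journal,draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\LP}{\mathrm{LP}}

\begin{document}

\title{Exact Linear Programming Bounds for Multi-Rack Storage Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tebbi, Chan and Sung used a linear programme to bound the rate of a multi-rack storage code with given resilience and locality. We show that their bound is almost insensitive to locality, and we strengthen it to an exact one by imposing its constraints conditionally on $\ell$ codewords and dual codewords. The new bound is never weaker than theirs. For every field and every choice of parameters, it equals the optimal rate at a level $\ell=O((r+\delta+1)\log_q(qN))$, where $N$ is the rack size, $r$ the larger locality and $\delta$ the larger resilience. For $q\ge N$ this level is independent of $N$, and for very large fields $\ell=2r+3$ suffices whatever the resilience. For binary codes we prove that the logarithm cannot be removed. We also find the optimal rate in closed form for racks with few, nested repair groups.
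\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} disks of a data centre are grouped into racks, and traffic between racks is much more expensive than traffic inside a rack. A storage code should therefore repair a small number of failures without leaving the rack, and call on other racks only when the damage is heavier. In both situations it should read few nodes.

Tebbi, Chan and Sung \cite{TCS} formalised these requirements by seven parameters. The \emph{resiliences} $\delta_1$ and $\delta_2$ are the numbers of failures in a rack that can be repaired without and with the help of other racks. The \emph{localities} $r_1$ and $r_2$ limit the number of nodes read in the damaged rack during these two kinds of repair, and $a$ limits the number read in each helper rack. The limits must be respected even when $\Gamma_1$, respectively $\Gamma_2$, further nodes of the rack have failed. The main theorem of \cite{TCS} bounds the optimal rate $R^*$ for these parameters by the value $R_{\LP}$ obtained from a linear programme (LP).

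This leaves open how far $R_{\LP}$ is from $R^*$, and what must be added to close the gap. The gap turns out to be large. The programme counts repair equations only on average, so a few nodes with very many equations can make up for all the other nodes having none. As a result, $R_{\LP}$ tends to $1$ when the rack size $N$ grows and the other parameters are fixed with $r_1,r_2\ge1$, although $R^*\le r_1/(r_1+1)$.

In this paper we close the gap completely. We require the constraints to hold also after conditioning on the event that $\ell$ given vectors lie in the code or in its dual, and we prove that a small $\ell$ gives exactly $R^*$. For fixed parameters the code typically has both dimension and redundancy linear in $N$, so the $\ell$ vectors are far from spanning either the code or its dual. They suffice because a few random codewords already reveal all the short parity checks.

\subsection{Related Work}

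The bound of \cite{TCS} adapts Delsarte's method \cite{Delsarte}, as does the bound of the same authors for robust locally repairable codes \cite{TCS2}. For locally repairable codes \cite{GHSY}, further LP bounds are due to Agarwal \emph{et al.} \cite{ABHMT}, Gruica, Jany and Ravagnani \cite{GJR}, Li, Wei and Xiong \cite{LWX}, and Kang and Xiong \cite{KX}. Kang \emph{et al.} \cite{KXHL} give a hierarchy which keeps track of several repair sets of one node. Some of these bounds have been certified to be tight for particular short codes. We know of no theorem making any of them tight for all parameters.

The closest work concerns linear codes of length $N$ with a prescribed minimum distance. Coregliano, Jeronimo and Jones \cite{CJJ1} and Loyfer and Linial \cite{LL} extended Delsarte's programme to tuples of codewords. Both hierarchies are exact at level $N$ \cite{CJJ2}. A dual proof of completeness, and a formulation for general families of admissible codes, appear in \cite{CJJLL}. We take three ideas from these papers: variables indexed by tuples and read as probabilities, invariance under a change of basis of the tuple, and the positivity of partial Fourier transforms \cite{LL}. Conditioning the constraints is the lifting idea of Sherali and Adams \cite{SA}. Our contribution is a rounding argument which recovers a code with the required localities from a logarithmic or constant level, together with a lower bound on the level.

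Combinatorial bounds are known when repair takes place inside local codes of prescribed distance \cite{PKLK}, inside a hierarchy of such codes \cite{SAK}, or through disjoint repair sets \cite{TBF}. These requirements are stronger than the locality of \cite{TCS}, so the bounds do not apply here in general. Bounds for sequential recovery \cite{BPK,BKK} do apply, but the general rate bound of \cite{BKK} forces a redundancy of less than $2/(r+1)$ per node, however many failures are allowed. Our closed-form bound starts, as that bound does, by counting the light columns of a sparse parity check matrix.

\subsection{Contributions and Organisation}

Our results are the following.
\begin{itemize}
\item An exact linear programming bound: we define bounds $R_{\LP}\ge R_0\ge R_1\ge\cdots\ge R^*$ and prove that $R_\ell=R^*$ at a level $\ell=O((r+\delta+1)\log_q(qN))$, where $r=\max\{r_1,r_2\}$ and $\delta=\max\{\delta_1,\delta_2\}$. There is no assumption on the field or the parameters (Theorem~\ref{thm:exact}).
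\item A matching lower bound on the level: for binary codes of locality two, a level of order $\log N$ can be necessary (Theorem~\ref{thm:level}).
\item A closed form: we give an explicit upper bound on $R^*$ and show that it determines $R^*$ over large fields when the repair groups are few and nested (Theorem~\ref{thm:closed}).
\end{itemize}

Section~\ref{sec:model} recalls the model and the bound of \cite{TCS} and measures the weakness of that bound. Section~\ref{sec:bounds} presents the new bounds, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{Multi-rack Storage Code -- Model and Known Bound}\label{sec:model}

\subsection{Codes and Parameters}

The network has $M$ racks of $N$ nodes, and each node stores an element of $\FF_q$. Let $\N=\{1,\ldots,N\}$. A multi-rack storage code \cite{TCS} consists of the $M\times N$ arrays $X$ with $\mathbf H X^\top=0$ and $\mathbf K X^\top\mathbf G^\top=0$, where $\mathbf H$ and $\mathbf K$ have $N$ columns and $\mathbf G$ is an $L\times M$ matrix of rank $L$. Put
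\[
B=\ker\mathbf H,\qquad D=B\cap\ker\mathbf K,\qquad \lambda=L/M .
\]
By \cite[Theorem 4]{TCS}, the rate is
\[
R(k_1,k_2)=\frac{(1-\lambda)k_1+\lambda k_2}{N},\qquad k_1=\dim B,\quad k_2=\dim D .
\]
The matrix $\mathbf G$ selects the helper racks and is designed separately. As in \cite{TCS}, the repair requirements are stated for two racks.

\begin{definition}[Two-rack codes]
Let $\V=\FF_q^N\times\FF_q^N$. For subspaces $D\subseteq B\subseteq\FF_q^N$, the subspace
\[
\C(B,D)=\{(x,y)\in\V:\ x,y\in B,\ x-y\in D\}
\]
is a two-rack code of type $(\dim B,\dim D)$.
\end{definition}

A code of type $(k_1,k_2)$ has dimension $k_1+k_2$. Since $u\cdot x+v\cdot y=(u+v)\cdot y+u\cdot(x-y)$,
\begin{equation}\label{eq:dual}
\C(B,D)^\perp=\{(u,v):\ u,v\in D^\perp,\ u+v\in B^\perp\}.
\end{equation}

Fix nonnegative integers $\delta_1,\Gamma_1,r_1,\delta_2,\Gamma_2,r_2,a$ with $\delta_j\le N$ and $\Gamma_j<N$. The next definition expresses the four requirements of \cite{TCS} in terms of codewords; compare \cite[Theorem 5]{TCS}.

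\begin{definition}[Admissible codes]
The set of forbidden words is
\[
\Z=\{(z,z):1\le\wt(z)\le\delta_1\}\cup\{(z,0):1\le\wt(z)\le\delta_2\}.
\]
For $i\in\N$ and $\gamma\subseteq\N\setminus\{i\}$, the intra-rack and inter-rack repair sets are
\begin{align*}
&\{(u,0):u_i\ne0,\ u|_\gamma=0,\ \wt(u)\le r_1+1\} &&(|\gamma|=\Gamma_1),\\
&\{(u,v):u_i\ne0,\ u|_\gamma=0,\ \wt(u)\le r_2+1,\ \wt(v)\le a\} &&(|\gamma|=\Gamma_2).
\end{align*}
Let $\Omega\subseteq\V$ be the union of all repair sets. A two-rack code $\C$ is admissible if $\C\cap\Z=\emptyset$ and $\C^\perp$ meets every repair set. The largest value of $R(k_1,k_2)$ over admissible codes is denoted by $R^*$.
\end{definition}

A two-rack subcode of an admissible code is admissible. Throughout we assume
\[
\delta_1\le\delta_2\qquad\text{and}\qquad a\le r_2+1 .
\]
This loses nothing. We may replace $\delta_2$ by $\max\{\delta_1,\delta_2\}$ because $D\subseteq B$. We may replace $a$ by $\min\{a,r_2+1\}$ because, by \eqref{eq:dual}, $(u,-u)$ is a dual codeword whenever $(u,v)$ is. Neither replacement changes $R^*$ or weakens the bound of \cite{TCS}.

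The following form of Varshamov's argument adds resilience to a code which already has the required localities. For a subspace $P\subseteq\FF_q^N$ and $E\subseteq\N$, let $P[E]$ consist of the vectors of $P$ supported in $E$. Put
\[
J=\max\left\{\binom N{\delta_1},\binom N{\delta_2}\right\},\qquad e=\lfloor\log_qJ\rfloor .
\]

\begin{lemma}\label{lem:sub}
Suppose that $\C(P_1,P_2)^\perp$ meets every repair set, and that the integers $k_1,k_2$ satisfy
\begin{equation}\label{eq:codim}
\dim P_j-\dim P_j[E]\ge k_j\qquad\text{for } j=1,2 \text{ and all } E \text{ with } |E|=\delta_j .
\end{equation}
Then $R^*\ge R(k_1,k_2)-e/N$.
\end{lemma}

\begin{proof}
Let $Y\subseteq P_j$ be a subspace with no nonzero vector of weight at most $\delta_j$, and suppose that $\dim Y<k_j-e$. The subspaces $Y+P_j[E]$ with $|E|=\delta_j$ together contain at most $Jq^{-e-1}|P_j|<|P_j|$ vectors. Adjoining to $Y$ a vector of $P_j$ outside all of them creates no nonzero vector of weight at most $\delta_j$.

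Starting from $0$ and using $j=2$, we obtain $D\subseteq P_2$ of dimension at least $k_2-e$. Continuing from $D$ with $j=1$, we obtain $B\subseteq P_1$ of dimension at least $k_1-e$. The code $\C(B,D)$ avoids $\Z$, and its dual contains $\C(P_1,P_2)^\perp$. Hence it is admissible.
\end{proof}

\subsection{The Bound of Tebbi, Chan and Sung}

The support of a vector of $\V$ is a pair $\sigma=(\sigma_1,\sigma_2)$ of subsets of $\N$. Fix a nontrivial additive character $\chi$ of $\FF_q$. Let $\kappa(\sigma',\sigma)$ be the sum of $\chi(c\cdot w)$ over all $w$ with support $\sigma$, where $c$ is any vector with support $\sigma'$.

The programme of \cite{TCS} has variables $A_\sigma$ and $C_\sigma=\sum_{\sigma'}A_{\sigma'}\kappa(\sigma',\sigma)$, and the following constraints.
\begin{itemize}
\item All variables are nonnegative, $A_{\emptyset,\emptyset}=1$ and $A_{\sigma_1,\sigma_2}=A_{\sigma_2,\sigma_1}$.
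\item $A_{\sigma_1,\sigma_2}=0$ if $1\le|\sigma_1|\le\delta_1$, and $A_{\sigma_1,\emptyset}=0$ if $1\le|\sigma_1|\le\delta_2$.
\item For each repair set, the sum of $C_\sigma$ over the supports occurring in it is at least $(q-1)\sum_\sigma A_\sigma$.
\end{itemize}
Let $O^*(j)$ be the maximum of $\sum_\sigma A_\sigma$ under the additional constraint $\sum_{\sigma_1}A_{\sigma_1,\emptyset}=q^j$. Then \cite[Theorem 6]{TCS} gives
\begin{equation}\label{eq:RLP}
R^*\le R_{\LP}:=\max_j\left\{\frac jN+\frac{1-\lambda}N\bigl(\log_qO^*(j)-2j\bigr)\right\},
\end{equation}
where $j$ ranges over the values in $\{0,\ldots,N\}$ for which the programme is feasible.

\begin{proposition}[Insensitivity to locality]\label{prop:blind}
Let $r_1,r_2\ge1$ and $\Gamma_1,\Gamma_2\le N/2-1$, and let $z\in\N$ satisfy $z(z-1)(q-1)\ge2N$. If there is a linear code of length $N-z$, dimension $j$ and minimum distance greater than $\delta_2$, then $R_{\LP}\ge j/N$. In particular,
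\begin{equation}\label{eq:blind}
R_{\LP}\ge1-\frac{\delta_2+2}{N}\qquad\text{if } q>N .
\end{equation}
\end{proposition}

\begin{proof}
Append $z$ zero coordinates to the given code and permute the $N$ coordinates uniformly at random. Call the result $B$. Let $A_\sigma$ be the expected number of words of $\C(B,B)$ with support $\sigma$. Then $\sum_\sigma A_\sigma=q^{2j}$ and $\sum_{\sigma_1}A_{\sigma_1,\emptyset}=q^j$. By the MacWilliams identity, $q^{-2j}C_\sigma$ is the expected number of dual codewords with support $\sigma$.

Only the constraints for the repair sets need checking. Given $i$ and $\gamma$, there are at least $N/2$ nodes $i'\notin\gamma\cup\{i\}$. With probability $z(z-1)/(N(N-1))$, both $i$ and $i'$ are appended coordinates. In that case the $(q-1)^2$ vectors with support $(\{i,i'\},\emptyset)$ are dual codewords in the repair set. The expected number of such words is at least $z(z-1)(q-1)^2/(2N)\ge q-1$. Hence $O^*(j)\ge q^{2j}$.

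For \eqref{eq:blind}, take $z=2$ and a Reed--Solomon code.
\end{proof}

Thus, over a large field, the localities account for at most two parity checks per rack in \eqref{eq:RLP}. Over a fixed field, taking $z=\lceil\sqrt{2N}\rceil+1$ and a Gilbert--Varshamov code shows that $R_{\LP}\to1$ when $N\to\infty$ with the other parameters fixed.

\section{Bounds}\label{sec:bounds}

We first define the conditioned programme and compare it with \eqref{eq:RLP}. We then determine a level at which it is exact, show that this level has the right order in $N$, and finally give an explicit bound.

\subsection{The Conditioned Linear Programming Bound}

For a tuple or set $S$ of vectors of $\V$, let $\langle S\rangle$ be the smallest two-rack code containing $S$. For a tuple or set $T$, let $T^\circ$ be the largest two-rack code orthogonal to $T$. Explicitly, with $(x,y)$ ranging over $S$ and $(u,v)$ over $T$,
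\[
\langle S\rangle=\C\bigl(\operatorname{span}\{x,y\},\operatorname{span}\{x-y\}\bigr),\qquad
T^\circ=\C\bigl(\{u+v\}^\perp,\{u,v\}^\perp\bigr).
\]
We write $|S|$ for the length of a tuple and $Sc$ for the tuple with $c$ appended. The variable $F(S,T)$ below stands for the indicator of the event that $S\subseteq\C$ and $T\subseteq\C^\perp$.

\medskip
\noindent\underline{Linear Programming Problem $\LP_\ell(k_1,k_2)$}

\noindent Find real numbers $F(S,T)$, for all tuples with $|S|+|T|\le\ell+1$, such that
\begin{align}
&F(S,T)\ge0,\qquad F(\emptyset,\emptyset)=1, \tag{L1}\\
&F(S,T)\text{ depends only on }\langle S\rangle\text{ and }T^\circ, \tag{L2}\\
&F(S,T)=0\quad\text{if }\langle S\rangle\not\subseteq T^\circ\text{ or }\langle S\rangle\cap\Z\ne\emptyset, \tag{L3}
\end{align}
and such that, whenever $|S|+|T|\le\ell$,
\begin{align}
&\sum_{c\in\V}F(Sc,T)\chi(c\cdot w)=q^{k_1+k_2}F(S,Tw)\quad\text{for all }w\in\V, \tag{L4}\\
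&\sum_{c=(x,x)}F(Sc,T)=q^{k_1}F(S,T),\qquad\sum_{c=(x,0)}F(Sc,T)=q^{k_2}F(S,T), \tag{L5}\\
&\sum_{w\in\Theta}F(S,Tw)\ge(q-1)F(S,T)\quad\text{for every repair set }\Theta. \tag{L6}
\end{align}

In (L5), $x$ ranges over $\FF_q^N$. By (L2), $F(Sc,T)$ is unchanged when $c$ is multiplied by a nonzero scalar. In (L4) we may therefore replace $\chi(c\cdot w)$ by $-1/(q-1)$ whenever $c\cdot w\ne0$, so the programme has rational coefficients.

We call $\ell$ the \emph{level}. Let $R_\ell$ be the largest $R(k_1,k_2)$ over the integers $0\le k_2\le k_1\le N$ for which $\LP_\ell(k_1,k_2)$ is feasible.

\begin{theorem}[Upper bound]\label{thm:valid}
For every $\ell\ge0$ we have $R^*\le R_{\ell+1}\le R_\ell\le R_{\LP}$.
\end{theorem}

\begin{proof}
Let $\C$ be a two-rack code of type $(k_1,k_2)$ which avoids $\Z$, and let $F(S,T)$ be the indicator of $\langle S\rangle\subseteq\C\subseteq T^\circ$. Constraints (L1)--(L3) and (L5) are immediate, and (L4) is the orthogonality of characters. If $\C$ is admissible, then (L6) holds too, since repair sets are closed under nonzero scalars. This proves the first inequality. The second follows by restricting a solution to shorter tuples.

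For the third, take a feasible $F$ and let $A_\sigma$ be the sum of $F(c,\emptyset)$ over all $c$ with support $\sigma$. By (L4), $\sum_\sigma A_\sigma=q^{k_1+k_2}$, and $C_\sigma$ is $q^{k_1+k_2}$ times the sum of $F(\emptyset,w)$ over all $w$ with support $\sigma$. The three groups of constraints of \cite{TCS} now follow from (L1) and (L2), from (L3), and from (L6), respectively. By (L5), $\sum_{\sigma_1}A_{\sigma_1,\emptyset}=q^{k_2}$. Hence $O^*(k_2)\ge q^{k_1+k_2}$, and \eqref{eq:RLP} gives $R_{\LP}\ge R(k_1,k_2)$.
\end{proof}

\begin{remark}
As in \cite{TCS}, a solution may be averaged over the permutations of the nodes. The orbit of $(S,T)$ is determined by the two lengths and by the number of nodes carrying each of at most $q^{2\ell+2}$ columns. For fixed $q$ and $\ell$, the programme therefore reduces to one of size polynomial in $N$.
\end{remark}

\subsection{Exactness of the Bound}

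The following is our main result.

\begin{theorem}[Exactness]\label{thm:exact}
Let $p$ and $s$ be the least nonnegative integers with $q^p\ge4|\Omega|$ and $q^s\ge4|\Z|$. For every $q$, $N$, $\lambda$ and every choice of the seven parameters, the following hold.
\begin{enumerate}
\item If $\ell\ge p+s$, then $\LP_\ell(k_1,k_2)$ is feasible if and only if an admissible code of type $(k_1,k_2)$ exists. In particular, $R_\ell=R^*$.
\item If $\ell\ge p$, then $R_\ell\le R^*+e/N$. In particular, $R_\ell=R^*$ when $q>J$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:exact} is proved in Appendix~\ref{app:exact}. The proof reads a feasible solution as a probability distribution, and samples $p$ codewords and $s$ dual codewords from it. It then forms the code whose parity checks are the sampled dual codewords and all the vectors of $\Omega$ compatible with the sampled codewords. With positive probability this code is admissible and has at least the required dimensions.

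\begin{corollary}\label{cor:level}
Let $m=\max\{r_1+1,\ r_2+1+a\}$, so that $m\le2\max\{r_1,r_2\}+2$.
\begin{enumerate}
\item $R_\ell=R^*$ whenever $\ell\ge(m+\delta_2)\log_q(qN)+8$. For $q\ge N$, the level $2(m+\delta_2)+8$ suffices.
\item $R_\ell\le R^*+1/\log_2q$ whenever $\ell\ge m\log_q(qN)+4$.
\item $R_{m+1}=R^*$ whenever $q\ge4^{N+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
At most $(qN)^j$ vectors of $\FF_q^N$ have weight at most $j$. So $|\Omega|\le2(qN)^m$ and $|\Z|\le2(qN)^{\delta_2}$, which give $p\le m\log_q(qN)+4$ and $s\le\delta_2\log_q(qN)+4$. Together with $J\le2^N$, this proves the first two claims. Counting supports also gives $|\Omega|\le4^Nq^m$. If $q\ge4^{N+1}$, then $p\le m+1$ and $q>J$.
\end{proof}

\begin{remark}
None of these levels depends on $\Gamma_1$ or $\Gamma_2$, although there can be exponentially many failure patterns. The theorem also covers a single rack. With $\lambda=0$, $r_2=0$ and $a=1$, the inter-rack conditions are met by $D=0$. Then $R^*$ is the optimal rate of a linear code of distance greater than $\delta_1$ which repairs each of $\Gamma_1+1$ failures from at most $r_1$ surviving nodes. The case $\Gamma_1=0$ is that of ordinary locally repairable codes.
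\end{remark}

\subsection{A Lower Bound on the Level}

One might hope that a level independent of $N$ suffices over every field, as it does for $q\ge N$. This is false, even without any resilience constraint.

\begin{theorem}[The logarithm is necessary]\label{thm:level}
Let $q=2$, $r_1=r_2=2$, $\delta_1=\delta_2=0$ and $\Gamma_1=\Gamma_2=\lceil N/3\rceil$, with any $a$ and $\lambda$. If $N$ is a sufficiently large square and $\ell\le\frac1{16}\log_2N$, then
\[
NR^*\le\tfrac32\log_2N+3<\bigl\lfloor\tfrac74\log_2N\bigr\rfloor\le NR_\ell .
\]
\end{theorem}

Theorem~\ref{thm:level} is proved in Appendix~\ref{app:level}. Together with Corollary~\ref{cor:level}, it shows that the least exact level for these parameters is $\Theta(\log N)$.

\subsection{A Bound in Closed Form}

When a rack has few repair groups, the optimal rate can be found without solving a programme. In this subsection we assume $\Gamma_1\le\Gamma_2$ and $a\ge1$. Put $t_j=\Gamma_j+1$ and $n_j=r_j+1$ for $j=1,2$, and $n_0=\min\{n_1,a\}$. Define
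\[
\Psi=\begin{cases}
\dfrac{t_1}{n_1}+(t_2-t_1)\min\left\{\dfrac1{n_2},\dfrac\lambda a\right\}&\text{if }n_1\le n_2,\\[3mm]
(1-\lambda)\dfrac{t_1}{n_1}+\lambda\dfrac{t_2}{n_2}&\text{if }n_1>n_2,
\end{cases}
\]
and
\[
\Delta=\sum_{j=1}^{t_2-1}j(t_2-j)\binom{\lfloor t_2N/n_0\rfloor}{j}.
\]
We call the parameters \emph{nested} if $n_1$, $n_2$ and $a$ divide $N$, of any two of these three numbers one divides the other, and either $n_1\le n_2$ or $a=n_2$.

\begin{theorem}[Closed form]\label{thm:closed}
Over every field,
\[
R^*\le1-\Psi+\frac{\Delta}{n_0N}.
\]
If the parameters are nested, $\delta_j\le t_j$ for $j=1,2$, and $q>2t_2N^{t_2}$, then $R^*\ge1-\Psi$. If in addition $\Delta<n_0$, then
\[
R^*=1-\Psi .
\]
\end{theorem}

Theorem~\ref{thm:closed} is proved in Appendix~\ref{app:closed}.

\begin{remark}
The condition $\Delta<n_0$ always holds for $\Gamma_2=0$. For $\Gamma_2\ge1$ it holds when $N\le c\,n_0^{1+1/\Gamma_2}$, with $c>0$ depending only on $\Gamma_2$. In this range the true redundancy $N\Psi$ can exceed the redundancy $\delta_2+2$ of \eqref{eq:blind} by an arbitrarily large factor.

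The hypothesis $\delta_j\le t_j$ can be dropped at a small cost. If also $q>J$, then Lemma~\ref{lem:sub}, applied to the code of the theorem with $k_j=\dim P_j-\delta_2$, gives $R^*\ge1-\Psi-\delta_2/N$ for arbitrary resiliences.
\end{remark}

\begin{example}
Let $N=96$, $q=2^{16}$, $\lambda=1/2$ and
\[
(\delta_1,\Gamma_1,r_1,\delta_2,\Gamma_2,r_2,a)=(1,0,15,2,1,31,16).
\]
Then $\Delta=12<16=n_0$ and $N\Psi=9$. Hence $R^*=87/96$, whereas $R_{\LP}\ge92/96$ by \eqref{eq:blind}.
\end{example}

\section{Conclusion}\label{sec:conc}

We strengthened the linear programming bound of \cite{TCS} by conditioning its constraints on a few codewords and dual codewords. The strengthened bound equals the optimal rate of multi-rack storage codes for all parameters and all fields. For fixed localities and resiliences, the level needed is bounded when $q\ge N$ and is logarithmic in $N$ otherwise, and the logarithm is necessary for binary codes. We also determined the optimal rate explicitly for racks with few, nested repair groups.

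Exactness does not give an efficient algorithm. For a fixed field and fixed localities and resiliences, our bound on the size of the exact programme is $2^{O(N\log N)}$. We have not shown that the level must grow linearly with the localities, and we have no closed form for general parameters.

\appendices

\section{Proof of Theorem \ref{thm:exact}}\label{app:exact}

The proof of Theorem~\ref{thm:valid} shows that an admissible code gives a feasible solution. Conversely, let $F$ be feasible for $\LP_\ell(k_1,k_2)$, and put $k=k_1+k_2$. Fourier inversion of (L4) gives, for $|S|+|T|\le\ell$,
\begin{equation}\label{eq:inv}
\sum_{w\in\V}F(S,Tw)\chi(-c\cdot w)=q^{2N-k}F(Sc,T).
\end{equation}
Appending the zero vector changes neither $\langle S\rangle$ nor $T^\circ$. So (L4) with $w=0$ and \eqref{eq:inv} with $c=0$ show that
\[
\Pr(S,T)=q^{-k|S|-(2N-k)|T|}F(S,T)
\]
is a probability distribution on the pairs of tuples of any two fixed lengths with sum at most $\ell+1$. They also show that deleting the last entry of either tuple gives the distribution for the shorter lengths.

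Let $s'=s$ for part 1 and $s'=0$ for part 2. Draw $(c_1,\ldots,c_{p+1})$ and a tuple $T$ of length $s'$ jointly from this distribution. Put $S=(c_1,\ldots,c_p)$ and
\[
\Omega_S=\Omega\cap\langle S\rangle^\perp,\qquad \PP=\C(P_1,P_2)=(T\cup\Omega_S)^\circ .
\]
The code $\PP$ depends on $S$ and $T$, but not on $c_{p+1}$.

\medskip\noindent\emph{Step 1: $\PP^\perp$ meets every repair set.}
Let $\Theta$ be a repair set. Since $F(S,T)>0$, constraint (L6) gives $w\in\Theta$ with $F(S,Tw)>0$. By (L3), $w$ is orthogonal to $\langle S\rangle$. Hence $w\in\Omega_S\subseteq\PP^\perp$.

\medskip\noindent\emph{Step 2: $\Pr(c_{p+1}\notin\PP)<1/4$.}
By (L3), $c_{p+1}\in T^\circ$ with probability one. Moreover, $\PP$ is the intersection of $T^\circ$ with the codes $\{w\}^\circ$ for $w\in\Omega_S$. So if $c_{p+1}\notin\PP$, there is $w\in\Omega$ with
\begin{equation}\label{eq:bad}
c_1,\ldots,c_p\in\{w\}^\circ,\qquad c_{p+1}\notin\{w\}^\circ .
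\end{equation}
Fix $w$ and consider the random subspace
\[
Y_w=\Bigl\{\alpha\in\FF_q^{p+1}:\ \sum_{j=1}^{p+1}\alpha_jc_j\in\{w\}^\circ\Bigr\}.
\]
Event \eqref{eq:bad} says that $Y_w$ is the hyperplane $\alpha_{p+1}=0$.

By (L2), the distribution of $(c_1,\ldots,c_{p+1})$ is invariant under $GL_{p+1}(\FF_q)$, because this action preserves the linear span of the tuple. All hyperplanes of $\FF_q^{p+1}$ are therefore equally likely values of $Y_w$. Since $p\ge1$, there are more than $q^p$ hyperplanes, and \eqref{eq:bad} has probability less than $q^{-p}$. Summing over $w\in\Omega$ proves the claim.

\medskip\noindent\emph{Step 3: in part 1, $\Pr(\PP\cap\Z\ne\emptyset)\le1/4$.}
Fix $z\in\Z$. Let $T'$ be a proper initial segment of $T$, and let $w$ be the next entry. By \eqref{eq:inv},
\[
\Pr(z\cdot w=0\mid T')=\frac1q\sum_{\alpha\in\FF_q}\mathbb E\bigl[\chi(-\alpha z\cdot w)\mid T'\bigr]
=\frac1q\sum_{\alpha\in\FF_q}\frac{F(\alpha z,T')}{F(\emptyset,T')}=\frac1q ,
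\]
since the terms with $\alpha\ne0$ vanish by (L3). Thus $z$ is orthogonal to all of $T$ with probability $q^{-s}$. Every word of $\PP$ is orthogonal to $T$, so summing over $z\in\Z$ proves the claim.

\medskip\noindent\emph{Step 4: the dimensions.}
By Steps 2 and 3, we can fix $(S,T)$ with $F(S,T)>0$ such that
\[
\Pr(c_{p+1}\in\PP\mid S,T)>1/2
\]
and, in part 1, $\PP\cap\Z=\emptyset$. Put $f(c)=F(Sc,T)/F(S,T)$, and write $f(\mathcal X)$ for the sum of $f$ over a set $\mathcal X$. The conditional distribution of $c_{p+1}$ is $q^{-k}f$, so
\begin{equation}\label{eq:mass}
f(\PP)>q^k/2\ge q^{k-1}.
\end{equation}
By \eqref{eq:inv}, $f(c)=\sum_w\hat f(w)\chi(-c\cdot w)$ with $\hat f\ge0$. Hence, for every subspace $\U\subseteq\V$ and every $c\in\V$,
\begin{equation}\label{eq:coset}
f(c+\U)=|\U|\sum_{w\in\U^\perp}\hat f(w)\chi(-c\cdot w)\le f(\U).
\end{equation}

Let $|E|=\delta_1$ and $\U=P_1[E]\times\FF_q^N$. If $c=(x,y)\in\U$ and $x\ne0$, then $\langle Sc\rangle$ contains $(x,x)\in\Z$, so $f(c)=0$. Also $f(0,y)=f(y,0)$ by (L2). Therefore $f(\U)=q^{k_2}$ by (L5). The code $\PP$ is covered by $|P_1|/|P_1[E]|$ cosets of $\U$, so \eqref{eq:mass} and \eqref{eq:coset} give
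\[
|P_1|/|P_1[E]|>q^{k_1-1}.
\]

Next let $|E|=\delta_2$ and $\U=\{(x,y):x-y\in P_2[E]\}$. If $c=(x,y)\in\U$ and $x\ne y$, then $\langle Sc\rangle$ contains $(x-y,0)\in\Z$, so $f(c)=0$. Therefore $f(\U)=q^{k_1}$ by (L5). The code $\PP$ is covered by $|P_2|/|P_2[E]|$ cosets of $\U$, so
\[
|P_2|/|P_2[E]|>q^{k_2-1}.
\]
Both ratios are powers of $q$. Hence \eqref{eq:codim} holds.

\medskip\noindent\emph{Step 5: conclusion.}
Part 2 follows from Step 1, Step 4 and Lemma~\ref{lem:sub}. In part 1, the code $\PP$ is admissible, and $\dim P_j\ge k_j$ by \eqref{eq:codim}. Choose $D\subseteq P_2$ of dimension $k_2$, and then $B$ of dimension $k_1$ with $D\subseteq B\subseteq P_1$. The subcode $\C(B,D)$ is admissible and has type $(k_1,k_2)$. \hfill$\square$

\section{Proof of Theorem \ref{thm:level}}\label{app:level}

The middle inequality holds for all large $N$. We prove the other two.

\medskip\noindent\emph{Step 1: the upper bound on $R^*$.}
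We use the argument of \cite{GKST} for two-query locally decodable codes. It rests on the edge-isoperimetric inequality: a nonempty set $Y\subseteq\FF_2^k$ spans at most $\frac12|Y|\log_2|Y|$ edges of the hypercube.

Let $\C(B,D)$ be admissible and $k=\dim B$. Choose a generator matrix of $B$ whose columns include the unit vectors $\mathbf e_1,\ldots,\mathbf e_k$. Let $\nu(x)$ be the number of columns equal to $x$.

Fix $d$ and a node $i$ whose column is $\mathbf e_d$. Put into $\gamma$ all the other nodes whose column is $\mathbf e_d$. For each edge $\{x,x+\mathbf e_d\}$ other than $\{0,\mathbf e_d\}$, choose an endpoint with the smaller value of $\nu$, and put into $\gamma$ all nodes with that column. Then $\mathbf e_d$ is not a sum of at most two columns outside $\gamma\cup\{i\}$. Intra-rack locality therefore forces $|\gamma|>\Gamma_1\ge N/3$. Summing over $d$, we get
\[
\frac{kN}3\le N+\sum_{\{x,y\}\text{ an edge}}\min\{\nu(x),\nu(y)\}.
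\]
The last sum is the total number of edges spanned by the sets $\{x:\nu(x)\ge j\}$, $j\ge1$. Their sizes add up to $N$, so the sum is at most $\frac12N\log_2N$. Hence $\dim D\le\dim B\le\frac32\log_2N+3$.

\medskip\noindent\emph{Step 2: a random code.}
From now on let $N=b^2$, $k=\lfloor\frac74\log_2N\rfloor$ and $\varepsilon=N^{-1/8}/10$. Fix $z_1,\ldots,z_b\in\FF_2^k$ such that
\[
\Bigl|\sum_{j=1}^b(-1)^{y\cdot z_j}\Bigr|\le\varepsilon b\qquad\text{for all nonzero }y\in\FF_2^k .
\]
This is a small-bias family in the sense of \cite{NN}. It exists for large $N$: by Hoeffding's inequality, a random family fails with probability at most $2^{k+1}\exp(-\varepsilon^2b/2)<1$.

Divide the nodes into $b$ blocks of size $b$. Choose $\beta_1,\ldots,\beta_b\in\FF_2^k$ independently and uniformly. Let $\Phi$ be the $k\times N$ matrix whose columns in block $n$ are $\beta_n+z_1,\ldots,\beta_n+z_b$. For every outcome and every $y\ne0$, the average of $(-1)^{y\cdot\phi}$ over the columns $\phi$ of $\Phi$ is at most $\varepsilon$ in absolute value. This has two consequences.
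\begin{itemize}
\item The matrix $\Phi$ has rank $k$.
\item If $\pi$ is an $h\times k$ matrix of rank $h$, then by Fourier inversion each vector of $\FF_2^h$ occurs at most $(2^{-h}+\varepsilon)N$ times as a column of $\pi\Phi$.
\end{itemize}

Let $B$ be the row space of $\Phi$, let $\C=\C(B,B)=B\times B$, and define
\[
F(S,T)=\Pr(S\subseteq\C,\ T\subseteq\C^\perp).
\]
Every outcome is a code of type $(k,k)$, and $\Z=\emptyset$. So (L1)--(L5) hold with $k_1=k_2=k$. It remains to verify (L6).

\medskip\noindent\emph{Step 3: conditioning.}
Fix $S$ and $T$ with $|S|+|T|\le\ell$ and $F(S,T)>0$. Fix also $i$ and $\gamma\not\ni i$ with $|\gamma|=\lceil N/3\rceil$. It suffices to show that, given $S\subseteq\C$ and $T\subseteq\C^\perp$, the expected number of $u\in B^\perp$ of weight three with $u_i=1$ and $u|_\gamma=0$ is at least one. Indeed, each such $(u,0)$ belongs to both repair sets of $(i,\gamma)$.

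Each vector of $\V$ has two halves in $\FF_2^N$. Let $X$ be an $h\times N$ matrix whose rows are a basis of the span of the halves of the entries of $S$. Let $W$ be the span of the halves of the entries of $T$. Both $2^h$ and $|W|$ are at most $2^{2\ell}\le N^{1/8}$.

Since $\Phi$ has rank $k$, the conditioning event is the disjoint union, over $h\times k$ matrices $\pi$, of the events
\begin{equation}\label{eq:event}
\pi\Phi=X,\qquad \Phi u=0\ \text{ for all }u\in W .
\end{equation}
It is enough to prove the claim conditionally on any one nonempty event \eqref{eq:event}. Its matrix $\pi$ has rank $h$.

For $u\in\FF_2^N$, let $\bar u\in\FF_2^b$ list the sums of $u$ over the blocks, and put $\overline W=\{\bar u:u\in W\}$. Given \eqref{eq:event}, the tuple $(\beta_n)$ is uniform on a coset of the solution space of
\[
\pi\beta_n=0\quad(1\le n\le b),\qquad\sum_n\bar u_n\beta_n=0\quad(u\in W).
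\]
Suppose that $u\in\FF_2^N$ has $\bar u\notin\overline W$. Choose $\tau\in\overline W^\perp$ with $\tau\cdot\bar u=1$. For every $y\in\ker\pi$, the tuple $\beta_n=\tau_ny$ solves this system and has $\sum_n\bar u_n\beta_n=y$. Hence $\Phi u$ is uniform on a coset of $\ker\pi$. If also $Xu=0$, this coset is $\ker\pi$ itself. We conclude that, given \eqref{eq:event},
\begin{equation}\label{eq:prob}
\Pr(u\in B^\perp)=2^{h-k}\qquad\text{whenever } Xu=0 \text{ and } \bar u\notin\overline W .
\end{equation}

\medskip\noindent\emph{Step 4: counting.}
Let $I$ be the set of nodes outside $\gamma$ and outside the block of $i$. For large $N$ we have $|I|\ge0.65N$. Write $X_j$ for column $j$ of $X$, and let $\nu_x$ be the number of $j\in I$ with $X_j=x$. By Step 2, $\nu_x\le\nu^*:=1.1\cdot2^{-h}N$.

Since $(\nu^*-\nu_x)(\nu^*-\nu_y)\ge0$, the number of ordered pairs $(j,j')\in I^2$ with $X_j+X_{j'}=X_i$ is
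\[
\sum_{x\in\FF_2^h}\nu_x\nu_{x+X_i}\ge\nu^*\bigl(2|I|-2^h\nu^*\bigr)\ge0.2\cdot2^{-h}N^2 .
\]
Discard the pairs lying in a single block; there are at most $N^{3/2}$ of them. For each remaining pair, let $u$ be the indicator of $\{i,j,j'\}$, so that $\bar u$ has weight three. Discard the pair if $\bar u\in\overline W$. This removes at most $2b^2|W|\le2N^{9/8}$ further pairs.

As $2^{-h}N^2\ge N^{15/8}$, at least $0.1\cdot2^{-h}N^2$ ordered pairs survive when $N$ is large. They give at least $0.05\cdot2^{-h}N^2$ distinct vectors $u$. By \eqref{eq:prob}, the expected number of these in $B^\perp$ is at least
\[
0.05\,N^22^{-k}\ge0.05\,N^{1/4}\ge1 .
\]
Thus $\LP_\ell(k,k)$ is feasible, and $NR_\ell\ge k$. \hfill$\square$

\section{Proof of Theorem \ref{thm:closed}}\label{app:closed}

We begin with a count of column weights.

\begin{lemma}\label{lem:count}
Let $1\le t\le t_2$, and let $h_1,\ldots,h_n\in\FF_q^N$ satisfy $\wt(h_j)\le b_j$, where $b_j\ge n_0$. Suppose that, for every $i$ and every $\gamma\not\ni i$ of size $t-1$, their span contains a vector which is nonzero at $i$ and zero on $\gamma$. Then $\sum_jb_j\ge tN-\Delta$.
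\end{lemma}

\begin{proof}
This is clear if $n>t_2N/n_0$, so assume otherwise. By hypothesis, any $t$ columns of the matrix with rows $h_1,\ldots,h_n$ are linearly independent. So no column is zero, and for $1\le j<t$ at most $j$ columns have a given set of $j$ rows as their support. The number of nonzero entries is therefore at least
\[
tN-\sum_{j=1}^{t-1}j(t-j)\binom nj\ge tN-\Delta .\qedhere
\]
\end{proof}

\noindent\emph{The upper bound.}
Let $\C=\C(B,D)$ be admissible with rate $R$, so that
\[
N(1-R)=(1-\lambda)\dim B^\perp+\lambda\dim D^\perp .
\]

Suppose first that $n_1\le n_2$. We build a linearly independent list in $D^\perp$ in three stages.
\begin{enumerate}
\item Choose $x$ vectors of $B^\perp$ of weight at most $n_1$ which span all such vectors.
\item Add $y$ vectors of $D^\perp$ of weight at most $a$, until the list spans all such vectors.
\item Add $z$ vectors $u$, each the first half of a dual codeword $(u,v)$ in an inter-rack repair set, until the list spans all such $u$.
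\end{enumerate}
Then $\dim D^\perp\ge x+y+z$. For a vector $u$ of the third stage, \eqref{eq:dual} shows that $u+v\in B^\perp$ and that $v$ lies in the span of the first two stages. These $z$ sums are therefore independent modulo that span, and $\dim B^\perp\ge x+z$. Hence $N(1-R)\ge x+\lambda y+z$.

Lemma~\ref{lem:count}, applied to the first stage and then to the whole list, gives
\begin{equation}\label{eq:c1}
xn_1\ge t_1N-\Delta,\qquad xn_1+ya+zn_2\ge t_2N-\Delta .
\end{equation}
Put $\mu=\min\{1/n_2,\lambda/a\}$, so that $\mu\le1/n_1$. Then
\[
x+\lambda y+z\ge\Bigl(\frac1{n_1}-\mu\Bigr)xn_1+\mu(xn_1+ya+zn_2)\ge N\Psi-\frac\Delta{n_1}.
\]

Suppose next that $n_1>n_2$. Apply Lemma~\ref{lem:count} to a maximal independent set of vectors of weight at most $n_1$ in $B^\perp$, and to one of weight at most $n_2$ in $D^\perp$. This gives
\begin{equation}\label{eq:c2}
n_1\dim B^\perp\ge t_1N-\Delta,\qquad n_2\dim D^\perp\ge t_2N-\Delta ,
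\end{equation}
and so $N(1-R)\ge N\Psi-\Delta/n_2$. Since $n_0\le n_1$ and $n_0\le n_2$, the upper bound holds in both cases.

If the parameters are nested, every term of \eqref{eq:c1} and \eqref{eq:c2} other than $\Delta$ is a multiple of $n_0$. If also $\Delta<n_0$, these inequalities remain true with $\Delta$ deleted, and we obtain $R\le1-\Psi$.

\medskip\noindent\emph{The construction.}
Let the parameters be nested, and let $\Xi$ be a $t_2\times N$ matrix, to be chosen below. For $n$ dividing $N$, split $\N$ into consecutive intervals of length $n$. The \emph{layer} $(j,n)$ consists of the $N/n$ vectors which agree with row $j$ of $\Xi$ on one interval and vanish elsewhere. There are three cases.
\begin{enumerate}
\item[(i)] If $n_1\le n_2$ and $1/n_2\le\lambda/a$, let $B^\perp=D^\perp$ be spanned by the layers $(j,n_1)$ for $j\le t_1$ and $(j,n_2)$ for $t_1<j\le t_2$.
\item[(ii)] If $n_1\le n_2$ and $1/n_2>\lambda/a$, let $B^\perp$ be spanned by the layers $(j,n_1)$ for $j\le t_1$. Let $D^\perp$ be spanned by these and the layers $(j,a)$ for $t_1<j\le t_2$.
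\item[(iii)] If $n_1>n_2=a$, let $B^\perp$ be spanned by the layers $(j,n_1)$ for $j\le t_1$, and $D^\perp$ by the layers $(j,n_2)$ for $j\le t_2$.
\end{enumerate}
In each case $B^\perp\subseteq D^\perp$; in case (iii) this holds because $n_2$ divides $n_1$. Counting the spanning vectors shows that the rate is at least $1-\Psi$.

Consider an intra-rack repair set, with $t=t_1$, or an inter-rack repair set, with $t=t_2$, given by $i$ and $\gamma$. In the first situation use the layers $(j,n_1)$ for $j\le t_1$. In the second use the $t_2$ layers spanning $D^\perp$. From each layer take the vector whose interval contains $i$, and let these be the rows of a $t\times N$ matrix.

Regard the entries of $\Xi$ as indeterminates. The columns in $\gamma$ have some rank $\rho\le t-1$. Column $i$ consists of $t$ indeterminates which occur in no other column. Hence some minor of order $\rho+1$ on the columns $\gamma\cup\{i\}$ is a nonzero polynomial.

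There are at most $2N^{t_2}$ repair sets, so the product of these minors has degree at most $2t_2N^{t_2}<q$. Choose $\Xi$ over $\FF_q$ so that the product is nonzero. After this substitution the columns in $\gamma$ still have rank at most $\rho$, so column $i$ is outside their span. Some combination $u$ of the $t$ rows is therefore nonzero at $i$ and zero on $\gamma$.

For intra-rack repair, $u\in B^\perp$ is supported in an interval of length $n_1$, so $(u,0)$ is the required dual codeword. For inter-rack repair, $u\in D^\perp$ is supported in an interval of length $n_2$, by nestedness. Take $v=0$ in case (i) and $v=-u$ in case (iii). In case (ii), let $-v$ be the part of the combination which comes from the layers $(j,a)$. In each case $v\in D^\perp$, $\wt(v)\le a$ and $u+v\in B^\perp$. By \eqref{eq:dual}, $(u,v)$ is a dual codeword in the repair set.

Finally, suppose that $B$ had a nonzero word of weight at most $t_1$, or $D$ one of weight at most $t_2$. Choose $i$ in its support and $\gamma$ containing the rest of the support. The corresponding vector $u$ would not be orthogonal to this word, which is impossible. Since $\delta_j\le t_j$, the code is admissible, and $R^*\ge1-\Psi$. \hfill$\square$

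\end{document}
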